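# ON SUMS OF A PRESCRIBED NUMBER OF TERMS OF A TRIGONOMETRIC POLYNOMIAL

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. V. Konyagin proved that, for every $m\le n$, a trigonometric polynomial $T$ of degree $n$ has $m$ terms whose sum has uniform norm $O(\log\log\log n)\|T\|$. He asked whether $O(\|T\|)$ is possible. We show that the triple logarithm is the exact order, and that one polynomial attains it for almost all $m$. We also construct a continuous function with Fourier coefficients $O(k^{-1/2+o(1)})$ whose Fourier series has no uniformly convergent rearrangement. Thus the exponent in Konyagin's sufficient condition $O(k^{-1/2})$ is sharp.

## §1. Introduction

The following question is due to S. V. Konyagin [K]. Can one always keep exactly $m$ of the $n$ terms of a trigonometric polynomial so that its uniform norm grows by at most an absolute constant factor? We answer it in the negative and find the exact order of the loss.

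Let $\|f\|$ denote the uniform norm. We write Fourier series of $2\pi$-periodic functions as
$$f\sim\sum_{k\ge0}A_k(x),\qquad A_k(x)=d_k\cos(kx+\phi_k).$$
For $T=\sum_{k=1}^nA_k$ and $K\subset\{1,\dots,n\}$, put $T_K=\sum_{k\in K}A_k$.

The question arose from the problem of P. L. Ul'yanov [Ul] whether every continuous function has a uniformly convergent rearrangement of its Fourier series. Sz. Gy. Révész [R] showed that this is equivalent to the possibility of ordering the terms of every polynomial $T$ so that all partial sums are $O(\|T\|)$. Konyagin [K2] found an order with partial sums $O(\log\log n)\|T\|$. In [K] he proved the next two theorems.

**Theorem A.** *If $T=\sum_{k=1}^nA_k$ and $m\le n$, then some $m$-element set $K$ satisfies $\|T_K\|\le C\log\log\log(n+20)\|T\|$.*

**Theorem B.** *If $f$ is continuous and $d_k=O(k^{-1/2})$, then some rearrangement of the Fourier series of $f$ converges uniformly.*

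Recently K. Castillo and S. Serra-Capizzano [CS] solved Ul'yanov's problem in the negative. Their Theorem 1.2 says that the loss for the best order is unbounded. It gives no rate, and it concerns nested sets $K$, so it does not answer the question about a single set.

We prove that Theorem A is best possible.

**Theorem 1.** *There is an absolute constant $c>0$ with the following property. For every large $n$ there is a real polynomial $T=\sum_{k=1}^nA_k$ with*
$$\|T\|\le1,\qquad |d_k|\le n^{-1/2}\exp\big((\log n)^{1-c}\big),$$
*such that*
$$\min_{|K|=m}\|T_K\|\ge c\log\log\log n$$
*for all but $o(n)$ numbers $m\le n$, and in particular for $m=[n(\sqrt5-1)/2]$.*

It follows that the exponent $1/2$ in Theorem B cannot be lowered.

**Theorem 2.** *There are $c>0$ and a real continuous function $f$ with*
$$d_k=O\big(k^{-1/2}\exp((\log k)^{1-c})\big)$$
*such that the partial sums of every rearrangement of its Fourier series are unbounded in the uniform norm.*

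We do not decide whether Theorem B tolerates some very slowly growing factor.

The cosine part of our polynomial has its spectrum in a random union of residue classes modulo a prime. A bounded function with spectrum in a random sparse set has little $L^2$ mass in its small coefficients (§2). If $T_K$ is small, this puts the indicator of $K$ close to a small family of functions (§3). A random polynomial tests all members of the family at once and bounds their Wiener norms on two-dimensional progressions (§4). Finally, the density of a set with small Wiener norm is very close to a rational number (§5). The sine part of the polynomial ties this density to $|K|/n$.

A qualitative analogue of Lemma 2, for a spectrum formed by rank-one matrices, is Proposition 2.3 of [CS]. That paper also draws its contradiction from the rationality of a limiting density. Lemma 6 is related to results of Green and Konyagin [GK] and of Sanders, who obtained a doubly logarithmic bound for dyadic groups [S] and a triply logarithmic one for general groups [S2]. Its proof counts scales in the spirit of Bochkarev [B] and samples characters as in [CLS].

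The letters $c,C,c_1,C_1,\dots$ and the symbols $O,\ll,\gg,\asymp$ refer to positive absolute constants, and $n$ is always large. We write $e(x)=e^{2\pi ix}$. On $\mathbb Z_P$ we use the normalized counting measure, the characters $\chi_\lambda(\xi)=e(\lambda\xi/P)$ and the coefficients $\hat f(\lambda)=\langle f,\chi_\lambda\rangle$. The same notation is used on $\mathbb Z_N$.

## §2. A random set of residues

Take a prime $P\in[n^{20/41}/4,\,n^{20/41}/2]$. Let $N$ be the largest prime not exceeding $n/P$, and put $n_0=NP$. Then $P^{21/20}\le N\ll P^{21/20}$, and $n-n_0\ll n/\log n$ by the prime number theorem. Put
$$L=\log P,\quad q=[L^{1/300}],\quad r=[P^{1/200}],\quad\eta=r^{-1/2},\quad\delta=e^{-L/q^2},\quad\rho=\delta^2 .$$
Note that $\rho^{q}=P^{-o(1)}$.

Let $\Lambda\subset\mathbb Z_P$ contain each residue independently with probability $\rho$, and let $R=|\Lambda|$. Let $\Pi$ be the set of pairs $\pi=(x,y)\in\mathbb Z_P^2$ such that
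$$y\ne0,\qquad 2x\ne ty\ \ (|t|\le6q),\qquad x+ty\in\Lambda\ \ (|t|<2q).$$
The symbols $\mathbf E_\pi$ and $\mathbf E_\Lambda$ denote averages over $\Pi$ and $\Lambda$.

**Lemma 1.** *The following hold with probability $1-o(1)$.*

(i) *$R\sim\rho P$, and $|\sum_{\lambda\in\Lambda}e(\lambda\xi/P)|\le P^{0.6}$ for $\xi\ne0$.*

(ii) *$|\Pi|\sim\rho^{4q-1}P^2$. For all distinct $t,t'\in(-2q,2q)$ and all $a,b:\Lambda\to[-1,1]$,*
$$\mathbf E_\pi\, a(x+ty)b(x+t'y)=\mathbf E_\Lambda a\cdot\mathbf E_\Lambda b+O(P^{-0.1}).$$

*Proof.* Part (i) follows from Hoeffding's inequality.

For (ii), fix $t,t'$ and put $\lambda=x+ty$, $\lambda'=x+t'y$. The other $4q-3$ points of the progression have the form $\gamma\lambda+(1-\gamma)\lambda'$ with distinct $\gamma\ne0,1$. Let $G(\lambda,\lambda')+1$ be the product of the values of $\rho^{-1}1_\Lambda$ at these points. Then
$$\|G\|_{\rm op}^4\le\sum_{\lambda_1,\lambda_2,\lambda_1',\lambda_2'}\ \prod_{i,j=1}^2G(\lambda_i,\lambda_j').$$
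For all but $O(q^2P^3)$ quadruples the points involved are distinct, and the product has mean zero. The remaining products are at most $\rho^{-16q}$ in modulus. Hence, with probability $1-o(1)$, we have $\|G\|_{\rm op}\le P^{0.8}$ for all $t,t'$.

The sum of $a(\lambda)b(\lambda')$ over all progressions in $\Lambda$ is then
$$\rho^{4q-3}\Big(\sum a\sum b+O(P^{0.8}R)\Big).$$
The first two conditions defining $\Pi$ exclude only $O(qP)$ pairs, and (ii) follows. ∎

Let $\mathcal B$ be the set of functions $w$ on $\mathbb Z_P$ with spectrum in $\Lambda$ and $\|w\|\le1$.

**Lemma 2.** *With probability $1-o(1)$, every $w\in\mathcal B$ satisfies*
$$\sum_\lambda\min(|\hat w(\lambda)|,\eta)^2\le L^{-1/10}.$$

*Proof.* **1. Reductions.** Let $\Lambda'$ contain each residue independently with probability $\delta$, and obtain $\Lambda$ by keeping each element of $\Lambda'$ with probability $\delta$. Put $\Lambda^*=\Lambda'\cup(-\Lambda')$ and $l=7q^2$. With probability $1-o(1)$,
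$$\#\{\lambda:\lambda+U\subset\Lambda^*\}\le l^3\quad\text{for every $l$-element set }U.\tag1$$
Indeed, if (1) fails, a greedy choice gives $l$ disjoint translates of $U$ inside $\Lambda^*$. The probability of this is at most $P^{2l}(2\delta)^{l^2/2}=o(1)$. Fix $\Lambda'$ satisfying (1).

Let $\varphi_\lambda$, $1\le\lambda<P/2$, be either the family $\operatorname{Re}\chi_\lambda$ or the family $\operatorname{Im}\chi_\lambda$. Among real functions $v$ with spectrum in $\Lambda\cup(-\Lambda)$ and $\|v\|\le1$, choose $v=v(\Lambda)$ maximizing
$$\Sigma=\sum_\lambda\min(X_\lambda^+,\eta)^2,\qquad X_\lambda=\langle v,\varphi_\lambda\rangle .$$
The functions $\pm\operatorname{Re}w$ and $\pm\operatorname{Im}w$ are admissible for every $w\in\mathcal B$. By Markov's inequality it therefore suffices to prove that $\mathbf E\Sigma=o(L^{-1/10})$. Note that $\sum X_\lambda^2\le1/2$.

Put $B=L^{1/4}$, $\kappa=B^{-1/2}$ and $a_j=2^{-j}a$ for $0\le j\le2L$. We choose a nonrandom $a\in[\eta/2,\eta]$ so that
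$$\mathbf E\sum_{j,\lambda}a_j^2\,1\{|X_\lambda-a_j|<\kappa a_j\}\ll\kappa.\tag2$$
This is possible because the integral of the sum with respect to $da/a$ is $O(\kappa\sum X_\lambda^2)$.

Enumerate the pairs $s=(j,\lambda)$ lexicographically, and write $X_s=X_\lambda$, $\varphi_s=\varphi_\lambda$. Let $I_s=1\{X_\lambda\ge a_j\}$, and let $p_s$ be the conditional expectation of $I_s$ given the preceding indicators. Put
$$Z_j=\sum_\lambda I_{j,\lambda},\qquad D_j=\sum_\lambda\mathbf E|I_{j,\lambda}-p_{j,\lambda}|,\qquad V=\sum_ja_j^2D_j .$$
We always have $\sum a_j^2Z_j\le1$. Also $\mathbf E|I_s-p_s|=2\mathbf Ep_s(1-p_s)$, so $V\le2$.

**2. An entropy estimate.** If $I_{j,\lambda}=1$, then $\lambda\in\Lambda\cup(-\Lambda)$. So any value of the vector $(I_{i,\lambda})_{i\le j,\ \lambda}$ with $Z_j=z$ has probability at most $(2\delta)^z$. The entropy of this vector is thus at least $\log(1/2\delta)\,\mathbf EZ_j$.

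The entropy of a Bernoulli variable with mean $p$ is $O(Lp(1-p)+1/P)$. The chain rule now gives $\mathbf EZ_j\ll q^2\sum_{i\le j}(D_i+1)$, whence
$$\mathbf E\Sigma\le4\sum_ja_j^2\,\mathbf EZ_j+1/P\ll q^2(V+\eta^2).$$
It remains to prove that $V\ll L^{-1/8}$.

**3. A Riesz product.** Put
$$\Delta_s=a_j(I_s-p_s),\qquad \nu_s=\prod_{i\le s}(1+B\Delta_i\varphi_i),\qquad\Theta=e^{4B^3}.$$
At each point, $\nu_s$ is a positive martingale with $\nu_0=1$. Let $\sigma$ be the first $s$ for which
$$\sum_{i\le s}\Delta_i^2>B\quad\text{or}\quad\sum_u\max_{i\le s}|\hat\nu_i(u)|^2>\Theta^2,$$
or the last index if there is no such $s$.

The first alternative has probability at most $2/B$. If we stop only at this alternative, the inequality $(1+y)^2\le(1+2y)e^{2y^2}$ for $|y|\le1/4$ gives $\mathbf E\|\nu\|_2^2\le\Theta$. By Doob's inequality, the probability that $\sigma$ is not the last index is therefore at most $2/B+4/\Theta\le3/B$. Since the event $\{s>\sigma\}$ is determined by the past,
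$$\mathbf E\sum_{s>\sigma}a_j^2|I_s-p_s|\le2\,\mathbf E\sum_{s>\sigma}a_j^2I_s\le6/B .$$
The product $(I_s-p_s)(X_s-a_j)$ is nonnegative, so by (2)
$$\mathbf E\sum_{s\le\sigma}\Delta_sX_s=\mathbf E\sum_{s\le\sigma}a_j|I_s-p_s|\,|X_s-a_j|\ge\kappa(V-C\kappa).\tag3$$

On the other hand, $\mathbf E\langle\nu_\sigma-1,v\rangle\le2$ and
$$\nu_\sigma-1=B\sum_{s\le\sigma}\Delta_s\varphi_s+B\sum_{s\le\sigma}\Delta_s(\nu_{s-1}-1)\varphi_s .$$
Project the last sum onto the frequencies in $\Lambda^*$ and use the orthogonality of martingale differences. This gives
$$\mathbf E\sum_{s\le\sigma}\Delta_sX_s\le\frac2B+\Big(\mathbf E\sum_\lambda\beta(\lambda)G(\lambda)\Big)^{1/2},\tag4$$
where
$$\beta(\lambda)=\sum_{j:\,(j,\lambda)\le\sigma}\Delta_{j,\lambda}^2,\qquad G(\lambda)=\sum_{u:\,u+\lambda\in\Lambda^*}Y(u),\qquad Y(u)=\max_{s<\sigma}|\widehat{(\nu_s-1)}(u)|^2 .$$
Here $\beta\le2\eta^2$, $\sum\beta\le2B$ and $\sum Y\le\Theta^2$.

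Let $Q(u)=B^2\sum_{s\le\sigma}\Delta_s^2|\widehat{\nu_{s-1}\varphi_s}(u)|^2$. The stopping rule gives $Q(u)\le2B^2\eta^2\Theta^2$ and $\sum_uQ(u)\le2B^3\Theta^2$. The Burkholder and Doob inequalities in $L^4$ give $\mathbf EY(u)^2\ll\mathbf EQ(u)^2$. Hence $\mathbf E\sum Y^2\ll B^5\eta^2\Theta^4$.

Expand $G^l$ and apply (1) to the $l$-tuples of distinct $u$. We get
$$\mathbf E\sum\beta G^l\le2\eta^2l^3\Theta^{2l}+2Bl^2\Theta^{2l-4}\,\mathbf E\sum Y^2\ll B^6l^3\eta^2\Theta^{2l}.$$
Since $\eta^{2/l}\le e^{-cL/q^2}$, Hölder's inequality yields $\mathbf E\sum\beta G\ll B^2\Theta^2\eta^{2/l}\le B^{-2}$. Now (3) and (4) give $V\ll\kappa+1/(\kappa B)\ll L^{-1/8}$. ∎

From now on $\Lambda$ is a fixed set satisfying Lemmas 1 and 2. We have $N/R=P^{1/20+o(1)}$ and $N/R\ge P^{1/20}\ge r^{10}$.

## §3. A lemma on sparse spectra

Call a symmetric set $\Gamma\subset\mathbb Z_N$ *free* if in every relation $\gamma_1+\dots+\gamma_l=0$ with $\gamma_i\in\Gamma$ and $l\le8$ the terms cancel in pairs.

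**Lemma 3.** *Let $g$ be a real function on $\mathbb Z_N$ with free spectrum $\Gamma$, with $\|g\|_2=1$ and $|\hat g|\le\beta\le r^{-4}$. Let $f:\mathbb Z_N\to[0,1]$ satisfy $f^2=\omega f$, where $\sum|\hat\omega|\ll1$. Put*
$$F=fg,\qquad S=\{a:|\hat F(a)|>\beta\eta\},\qquad\varepsilon^2=\sum_{a\notin S}|\hat F(a)|^2 .$$
*Then there is a function $f^*$ with at most $2r^3$ nonzero Fourier coefficients such that $\|f^*\|_2\le2$ and $\|(f-f^*)g\|_2^2\ll\varepsilon+\eta$.*

*Proof.* We have $|S|\le r\beta^{-2}$. Let $G$ be the part of the Fourier expansion of $F$ with frequencies in $S$. It is real, and $\|F-G\|_2=\varepsilon$.

Expanding the powers of $g$ and collecting the cancelling pairs, we see that $\|g\|_6\ll1$ and that

- the coefficients of $H=g^2-1$ are at most $2\beta^2$ in modulus, and $\hat H(0)=0$;
- the coefficients of $g^3-3g$ are $O(\beta^3)$;
- the coefficients of $g^4-6g^2+3$ are $O(\beta^4)$, except the zeroth, which is $O(\beta^2)$.

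The last fact gives $|\int G^2(g^4-6g^2+3)|\ll r\beta^2\|G\|_2^2$. Hence $\|Gg^2\|_2^2\le6\|Gg\|_2^2\le6\|G\|_2\|Gg^2\|_2$, and so $\|GH\|_2\le7$. Since $F^2=\omega Fg$,
$$\int F^2(g^2-3)=\int\omega G(g^3-3g)+O(\varepsilon)=O(|S|^{1/2}\beta^3+\varepsilon).$$
Replacing $F$ by $G$ on the left costs $O(\varepsilon)$. Therefore
$$\int G^2H=2\|G\|_2^2+O(\varepsilon+\eta).\tag5$$

Put $\vartheta=\beta^{-2}r^{-2}\ge r^6$ and $X=\{x:|(x+\Gamma)\cap S|\ge\vartheta\}$. Two distinct translates of $\Gamma$ share at most two points, and $|S|\le r^3\vartheta$. Inclusion–exclusion therefore gives $|X|\le2r^3$. Define
$$f^*=\sum_{x\in X}\langle G,\chi_xg\rangle\chi_x .$$
Then $\int G^2H-2\|f^*\|_2^2$ is a Hermitian form in the coefficients of $G$, with matrix
$$E(a,b)=\hat H(b-a)-2\sum_{x\in X}\overline{\hat g(a-x)}\,\hat g(b-x),\qquad a,b\in S.$$
We show that this matrix has norm $O(\eta)$.

Its diagonal entries are $O(\beta^2|X|)$. For $a\ne b$, call $x$ a *centre* of $(a,b)$ if $a-x,\,b-x\in\Gamma$. If there is a centre $x$, then the centres are exactly $x$ and $a+b-x$, and they contribute equally to $\hat H(b-a)$. So $|E(a,b)|\le2\beta^2$. Moreover, $E(a,b)=0$ if there is no centre, or if there are two and exactly one lies in $X$. In each row at most $|X|^2$ pairs have centres all of which lie in $X$. These entries and the diagonal contribute $O(\beta^2r^6)$ to the norm.

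The remaining pairs have centres, none of which lies in $X$. They form a graph on $S$. Let $b$ be a common neighbour of $a\neq a'$, and write $a-b=\gamma_1+\gamma_2$, $a'-b=\gamma_3+\gamma_4$. If nothing cancels in $a-a'=\gamma_1+\gamma_2-\gamma_3-\gamma_4$, freeness leaves at most six choices for $b$. Otherwise we may assume $\gamma_2=\gamma_4$. Then there are at most two choices for $\gamma_1$, and $b\in x+\Gamma$ with $x=a-\gamma_1\notin X$.

Thus $a$ and $a'$ have at most $6+2\vartheta$ common neighbours. The row sums of the square of the adjacency matrix are at most $9|S|\vartheta\le9/(r\beta^4)$. So the remaining entries contribute at most $6\eta$ to the norm.

By (5), $\|f^*\|_2^2=\|G\|_2^2+O(\varepsilon+\eta)$. Also
$$\langle G,f^*g\rangle=\|f^*\|_2^2,\qquad\|f^*g\|_2^2=\|f^*\|_2^2\big(1+O(\beta^2|X|)\big).$$
These relations give $\|f^*\|_2\le2$ and $\|G-f^*g\|_2^2\ll\varepsilon+\eta$. ∎

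## §4. Choice of the coefficients

Put $k_t=1-|t|/(2q)$. We define a random function $u\in\mathcal B$, a variant of the familiar address function. Choose $(x_1,y)\in\Pi$ uniformly. Choose $x_2,\dots,x_{2q}$ independently and uniformly in $\Lambda_y=\{x:(x,y)\in\Pi\}$, and choose $\zeta_1,\dots,\zeta_{2q}$ independently and uniformly on the unit circle. Each pair $(x_j,y)$ is then uniform in $\Pi$. Let
$$u(\xi)=\frac1{2q}\sum_{j=1}^{2q}\zeta_j\chi_{x_j}(\xi)\sum_{|t|<2q}k_t\,e\Big(t\Big(\frac{y\xi}P-\frac j{2q}\Big)\Big).$$
The inner sums are nonnegative Fejér kernels whose sum over $j$ is $2q$. So $\|u\|\le1$.

Let $u_h$, $1\le h<N/2$, be independent copies of $u$. Put $u_0=0$ and $\hat u_{-h}=\overline{\hat u_h}$. For $\lambda\in\Lambda$ define a real function on $\mathbb Z_N$ by
$$g_\lambda(k)=\sum_{h\in\mathbb Z_N}\hat u_h(\lambda)e(kh/N).$$
Then $|\hat g_\lambda|\le1$ and $\sum_\lambda\|g_\lambda\|_2^2\le N$. Call $\lambda$ *good* if $\|g_\lambda\|_2\ge r^4$ and the spectrum of $g_\lambda$ is free.

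**Lemma 4.** *The following hold with probability $1-o(1)$.*

(i) *The sum of $\|g_\lambda\|_2^2$ over the $\lambda$ that are not good is at most $N/r$.*

(ii) *$|g_\lambda(k)|\ge q^{-2}(N/R)^{1/2}$ for all but at most $NR/q$ pairs $(\lambda,k)$.*

(iii) *$|g_\lambda(k)|\le(N/P)^{1/2}e^{5L/q}$ for all $\lambda,k$.*

*Proof.* We have $\mathbf E|\hat u(\lambda)|^2=(2q)^{-1}\sum_tk_t^2\,\mathbf P(x_1+ty=\lambda)$. Call $\lambda$ *regular* if all these probabilities lie in $[1/(2R),2/R]$. By Lemma 1(ii), the other $\lambda$ form a fraction $O(qP^{-0.1})$ of $\Lambda$, and they contribute $O(NqP^{-0.1})$ to $\mathbf E\sum\|g_\lambda\|_2^2$.

Let $\lambda$ be regular. Then $\|g_\lambda\|_2^2$ is a sum of independent variables in $[0,2]$, and its mean is $\asymp N/R$. So its second moment is $O((N/R)^2)$, and $\mathbf P(\|g_\lambda\|_2<r^4)\ll R/N$. Since $\mathbf P(\hat u(\lambda)\ne0)\le16q^2/R$, the spectrum of $g_\lambda$ fails to be free with probability $O((q^2N/R)^8/N)=O(P^{-1/2})$. By the Cauchy–Schwarz inequality, the sum in (i) has mean $O(NP^{-1/40})=o(N/r)$. This proves (i).

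For fixed $k$, the value $g_\lambda(k)$ is a sum of independent centred variables bounded by $2$, and its variance is $\mathbf E\|g_\lambda\|_2^2$. For regular $\lambda$, the Berry–Esseen theorem shows that the inequality in (ii) fails with probability $O(q^{-2})$. This proves (ii).

For every $\lambda$ the variance is $O(NP/|\Pi|)=O(e^{8L/q}N/P)$. So (iii) follows from Bernstein's inequality. ∎

An *array* is a family $(f^*_\lambda)_{\lambda\in\Lambda}$ of functions on $\mathbb Z_N$ such that each $f^*_\lambda$ has $\|f_\lambda^*\|_2\le2$ and at most $2r^3$ nonzero Fourier coefficients, all in $P^{-1}\mathbb Z[i]$. There are at most $\exp(CRr^3L)$ arrays. For an array, $\pi=(x,y)\in\Pi$ and $h\in\mathbb Z_N$, put
$$v_h=\sum_{\lambda\in\Lambda}\widehat{f_\lambda^*g_\lambda}(h)\chi_\lambda,\qquad a_{\pi,h}(\theta)=\sum_{|t|<2q}k_t\,\widehat{f^*_{x+ty}}(h)\,e(t\theta),$$
$$\mathcal H(\pi)=\sum_h\int_0^1\min\big(|a_{\pi,h}|,|a_{\pi,h}|^2\big)\,d\theta .$$
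By Parseval's identity,
$$\sum_h\|a_{\pi,h}\|_2^2\le16q.\tag6$$

**Lemma 5.** *Let $M=M(n)\ge1$ be given. With probability $1-o(1)$, every array with $\mathbf E_\pi\mathcal H(\pi)\ge13(M+2)$ satisfies*
$$\sum_h\operatorname{dist}_{L^2}(v_h,M\mathcal B)^2\gg Nq^{-10}.$$

*Proof.* Fix such an array and $h\in\mathbb Z_N$, and write $D_h$ for the distance. Index the progressions and phases of all the $u_{h'}$ by $i=(h',j)$, where $1\le h'<N/2$ and $1\le j\le2q$. Write $\pi_i=(x_i,y_i)$, $a_i=a_{\pi_i,h-h'}$ and $\theta_i(\xi)=y_i\xi/P-j/(2q)$. Then
$$v_h=\sum_i\Big(\frac{\zeta_i}{2q}\,\chi_{x_i}\,a_i(\theta_i)+\bar\zeta_i\,a_i'\Big).$$
Here $a_i'$ comes from $u_{-h'}$. It does not depend on the phases, and its spectrum lies in $\{x_i+ty_i:|t|<2q\}$.

Take the de la Vallée Poussin kernel whose coefficients are $1$ for $|t|\le2q$ and $0$ for $|t|\ge4q$. Let $b_i$ be one third of its convolution with $a_i/\max(1,|a_i|)$. Put
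$$\psi_i=\chi_{x_i}b_i(\theta_i),\qquad\nu=\prod_i\big(1+\operatorname{Re}(\zeta_i\psi_i)\big).$$
Then $\|\psi_i\|\le1$, $\|\psi_i\|_2\le\|a_i\|_2$ and $\|\psi_i\|^2\le8q\|a_i\|_2^2$. In particular $\nu\ge0$. The definition of $\Pi$ gives $\int a_i'\psi_i=0$. Averaging over the phases, we find
$$\mathbf E_\zeta\int\nu=1,\qquad \mathbf E_\zeta\langle v_h,\nu\rangle=I_h:=\frac1{12q}\sum_i\int_0^1\min(|a_i|,|a_i|^2).$$
Hence $\sum_h\mathbf EI_h=(N-1)\mathbf E_\pi\mathcal H/12\ge N(M+2)$.

Let $\Omega$ be the event $\sum_i\|a_i\|_2^2\le q^5$, which does not depend on the phases. By (6), its complement has probability at most $32q^{-3}$. Also by (6), $I_h$ has mean at most $3q$ and is a sum over $h'$ of independent variables in $[0,3q]$. So $\mathbf EI_h^2\le18q^2$, and $\mathbf E1_\Omega I_h\ge\mathbf EI_h-1$.

Let $\nu_\Lambda$ be the projection of $\nu$ onto the frequencies in $\Lambda$. We claim that
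$$\mathbf E1_\Omega\|\nu_\Lambda\|_2^2\le2q^5.\tag7$$
Expand the product. Its terms are orthogonal as functions of the phases. On $\Omega$, the terms with at most one factor $\psi_i$ or $\bar\psi_i$ contribute at most $1+q^5$. Those with $s>q^7$ factors contribute at most $\sum_{s>q^7}(8q^6)^s/s!\le1$.

A term with $2\le s\le q^7$ factors contributes at most $\prod8q\|a_i\|_2^2$. It contributes nothing unless one of the sums $\sum\pm(x_i+t_iy_i)$ with $|t_i|<4q$, with signs prescribed by the term, lies in $\Lambda$. Each of these at most $(8q)^s$ events has probability at most $3\rho$. To see this, condition on all the $y_i$ and on all but two of the $x_i$. These two are independent and uniform in sets $\Lambda_y,\Lambda_{y'}$. By Lemma 1(i) and Parseval's identity, the conditional probability is at most
$$R/P+P^{0.6}(|\Lambda_y||\Lambda_{y'}|)^{-1/2}.$$
Moreover, $\mathbf P(|\Lambda_y|<P^{0.9})\le P^{1.9}/|\Pi|=o(\rho)$.

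Such a term is specified by a list of distinct indices $h'$ and by a pattern. The pattern gives, for each factor, its place in the list, the value of $j$ and the sign. There are at most $(4qs)^s$ patterns. For a fixed pattern, the joint law of the progressions does not depend on the list. So we may sum over the lists under the expectation and apply (6). The terms with $2\le s\le q^7$ therefore contribute at most
$$3\rho\sum_{s\le q^7}(4qs\cdot8q\cdot128q^2)^s\le1 .$$
This proves (7).

Since $|\langle v_h,\nu\rangle|\le M\int\nu+D_h\|\nu_\Lambda\|_2$, we obtain
$$\mathbf EI_h-1\le M+(2q^5\,\mathbf ED_h^2)^{1/2}.$$
Averaging over $h$ gives $\sum_h\mathbf ED_h^2\ge N/(2q^5)$.

The function $v_h$ is a sum over $h'$ of independent centred vectors of $L^2$. Their norms are at most $4$, and the sum of their second moments is at most $8$. Thus $\mathbf ED_h^4\le\mathbf E\|v_h\|_2^4\ll1$. By the Cauchy–Schwarz inequality, the variable $Z=\sum_h\min(D_h,1)^2$ has mean $\gg Nq^{-10}$.

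McDiarmid's inequality [M] states that a function of at most $N$ independent variables, which changes by at most $b$ when one variable changes, falls below its mean by $z$ with probability at most $\exp(-2z^2/(Nb^2))$. Changing one $u_{h'}$ changes at most $64q^2r^3$ of the $v_h$. Hence
$$\mathbf P(Z<\tfrac12\mathbf EZ)\le\exp(-cNq^{-24}r^{-6}).$$
Since $N\ge Rr^{10}$, the sum of these probabilities over all arrays is $o(1)$. ∎

## §5. Densities of sets with small Wiener norm

Put
$$J=[(\log q)^{1/5}],\quad I=[\tfrac13\log_2q],\quad\kappa=J^{-9},\quad n_1=[Nq^{-0.1}],\quad n_2=[q^{0.9}].$$
For $p\in\mathbb Z^2$, let $W_p$ be the probability measure on $\mathbb Z^2$ proportional to
$$\exp\big(-\kappa|z_1-p_1|/n_1-\kappa|z_2-p_2|/n_2\big).$$
For a function $F$ on $\mathbb Z^2$, let $\bar F(p)$ be its mean over $p+[0,n_1)\times[0,n_2)$. For a complex measure $\mu$ on $(\mathbb R/\mathbb Z)^2$, put $\hat\mu(z)=\int e(z\cdot\theta)\,d\mu(\theta)$, and let $\|\mu\|$ be its total variation. The unit vectors of $\mathbb Z^2$ are $e_1,e_2$.

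**Lemma 6.** *Let $F:\mathbb Z^2\to\{0,1\}$ satisfy $\|F-\hat\mu\|_{L^2(W_p)}\le2^{-I}$, where $\|\mu\|\le J^4$.*

(i) *We have $|\bar F(p+n_1e_1)-\bar F(p)|\le q^{-1/7}$.*

(ii) *If $|\bar F(p)-a/b|\ge2^{-\sqrt J-1}b^{-3}$ for all integers $a$ and $1\le b\le2^{J/4}$, then $\|\mu\|\ge c_0\log J$.*

*Proof.* Write $W=W_p$, $Q=[-n_1,n_1]\times[-n_2,n_2]$ and $\Delta_zF=F(\cdot+z)-F$. Put
$$D(z)=\int|\Delta_zF|\,dW,\qquad H_z(\theta)=\int\Delta_zF(k)\,e(k\cdot\theta)\,dW(k).$$
A shift by $z\in Q$ multiplies $W$ by $1+O(\kappa)$. In particular, $D(z+z')\le D(z)+2D(z')$ for $z\in Q$.

Say that $z\in Q$ has *level* $i\in\{0,\dots,I\}$ if $2^{-i-1}<D(z)\le2^{-i}$. Let $\mathcal L$ be the set of levels that occur.

**1. Each level uses a part of $\mu$.** For a point $z$ that has a level, put
$$x_z(\theta)=|e(z\cdot\theta)-1|\,|H_z(\theta)|/D(z).$$
Integrate the identity $\Delta_{z'}\Delta_zF=\Delta_z\Delta_{z'}F$ against $e(k\cdot\theta)\,dW(k)$. For $z,z'\in Q$ this gives
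$$|e(z'\cdot\theta)-1|\,|H_z(\theta)|\le3D(z')+C\kappa D(z).$$
Hence $x_zx_{z'}\ll D(z')/D(z)+\kappa$, and the same holds with $z,z'$ interchanged. Let $i(\theta)$ be the level of a point maximizing $x_z(\theta)$. For every $z$ of level $i$ we then have
$$x_z(\theta)\ll2^{-|i-i(\theta)|/2}+\sqrt\kappa.\tag8$$

Put $w_i=\int2^{-|i-i(\theta)|/4}\,d|\mu|$, so that $\sum w_i\ll\|\mu\|$. Since $\Delta_zF$ takes only the values $0,\pm1$, for $z$ of level $i$ we have
$$(1+o(1))D(z)=\int\Delta_zF\,\Delta_z\hat\mu\,dW=\int(e(z\cdot\theta)-1)H_z(\theta)\,d\mu .$$
As $\sqrt\kappa\,\|\mu\|=o(1)$, it follows from (8) that $w_i\gg1$ for $i\in\mathcal L$.

Let $\mu_i$ be the restriction of $\mu$ to the set where $2^{|i-i(\theta)|/4}\le C_1w_i$. If $C_1$ is large enough, (8) also gives
$$\Big|\int\Delta_zF\,\Delta_z\hat\mu_i\,dW\Big|\ge D(z)/2\quad\text{for all $z$ of level }i.\tag9$$
Put $M_i=\max(2,C_1w_i^2)$. Then $\|\mu_i\|\le M_i\ll J^8$ and
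$$\sum_{i\in\mathcal L}\log M_i\ll\|\mu\|.\tag{10}$$

**2. Almost periods.** Let $i\in\mathcal L$. Sample $[CM_i^2(i+M_i)]$ independent points from $|\mu_i|/\|\mu_i\|$. By Hoeffding's inequality, some sample $\Theta_i$ gives a polynomial with frequencies in $\Theta_i$ that has the following properties. The moduli of its coefficients sum to at most $M_i$, and it differs from $\hat\mu_i$ by at most $1/16$ outside a set of $W$-measure at most $2^{-i}/(100M_i)$.

Suppose that $z\in Q$ and
$$|e(z\cdot\theta)-1|\le1/(8M_i)\qquad(\theta\in\Theta_i).\tag{11}$$
Then $|\Delta_z\hat\mu_i|\le1/4$ outside a set of measure at most $3\cdot2^{-i}/(100M_i)$. So the left side of (9) is at most $D(z)/4+0.06\cdot2^{-i}$. Thus $z$ cannot have level $i$.

For $-1\le i\le I$, let $i^+$ be the least element of $\mathcal L\cup\{I+1\}$ exceeding $i$, and put
$$S_i=\sum_{j\in\mathcal L,\ j\le i}M_j^{C_2}(j+1).$$
If $C_2$ is large enough, Dirichlet's theorem gives positive integers $l_1,l_2\le2^{S_i}$ such that the points $\pm l_se_s$ satisfy (11) for all levels up to $i$. If $l_s\le n_s$, it follows that $D(\pm l_se_s)\le2^{-i^+}$. If in addition $i^+\ge i+3$, then
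$$D(z)\le2^{-i^+}\quad\text{for every multiple $z\in Q$ of }l_se_s.\tag{12}$$
This follows by induction. The next multiple has $D\le3\cdot2^{-i^+}\le2^{-i-1}$, and there is no level strictly between $i$ and $i^+$.

**3. Proof of (i).** By (10), $|\mathcal L|\ll J^4=o(I)$. So some $i\ge I/2$ satisfies $i^+\ge i+3$. Since $S_i\le(\log q)^C$, we have $l_1\le n_1/q$. Apply (12) to the largest multiple of $l_1e_1$ in $Q$. As $W\gg\kappa^2/(n_1n_2)$ on $p+Q$, the difference in (i) is $O(\kappa^{-2}2^{-I/2}+1/q)$, which is at most $q^{-1/7}$.

**4. Proof of (ii).** Put $Z_i=S_i+\sqrt J$. Let $i\in\mathcal L\cup\{-1\}$ and suppose that $Z_i\le J/8$. We claim that $i^+\le7Z_i$.

This is clear if $i^+<i+3$. Otherwise (12) gives $D(z)\le3\cdot2^{-i^+}$ for all $z\in Q$ in the lattice $l_1\mathbb Z\times l_2\mathbb Z$. The index of this lattice is $b=l_1l_2\le2^{2S_i}\le 2^{J/4}$.

Shorten the sides of the rectangle defining $\bar F(p)$ to multiples of $l_1$ and $l_2$. This changes the mean by at most $q^{-1/2}$. Two random points of the new rectangle in the same coset of the lattice have different values of $F$ with probability $O(\kappa^{-2}2^{-i^+})$. Replacing $F$ on each coset by its more frequent value, we find an integer $a$ with
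$$|\bar F(p)-a/b|\le C\kappa^{-2}2^{-i^+}+q^{-1/2}.$$
The hypothesis gives $i^+\le6S_i+\sqrt J+O(\log J)\le7Z_i$, as claimed.

In particular $i^+\le I$. Hence $i^+\in\mathcal L$ and $Z_{i^+}\le M_{i^+}^{C_2+4}Z_i$. Starting from $Z_{-1}=\sqrt J$, we can continue until $Z_i>J/8$. Thus
$$\prod_{i\in\mathcal L}M_i^{C_2+4}\ge\sqrt J/8,$$
and (ii) follows from (10). ∎

## §6. Proof of Theorem 1

Let $M=c_1\log J$, where $c_1$ is a small absolute constant. Then $M\asymp\log\log\log n$. Fix functions $u_h$ satisfying Lemmas 4 and 5.

**1. The polynomial.** For a function on $\mathbb R$ that is the Fourier transform of a measure, let $\|\cdot\|_A$ be the total variation of that measure. A function supported in $[-2,2]$ with Lipschitz constant $C'$ has $A$-norm $O(C')$.

Let $\tau_0$ be the trapezoid equal to $1$ on $[1/3,2/3]$ with support $[1/6,5/6]$. Let $\tau_1$ be the trapezoid equal to $1$ on $[2^{-J},1-2^{-J}]$ with support $[0,1]$. Since $\|\tau_1\|_A\ll J$, the function $\tau=(\tau_0+\tau_1/J)/2$ satisfies $\|\tau\|_A\ll1$. Hence $\Phi(x)=\sum_k\tau(k/n_0)e^{ikx}$ has bounded $L^1$ norm. Bernstein's inequality for $\|\Phi'\|_1$ then gives
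$$\max_x\frac1{n_0}\sum_{j=1}^{n_0}|\Phi(x-2\pi j/n_0)|\ll1.\tag{13}$$

Identify $\{1,\dots,n_0\}$ with $\mathbb Z_P\times\mathbb Z_N$. Let $E$ be the set of $k\le n_0$ whose residue $\lambda$ modulo $P$ lies in $\Lambda$. Put $\gamma_k=g_\lambda(k)/N$ for $k\in E$, and $\gamma_k=0$ otherwise. With $x_0=\pi/(2n_0)$, define
$$T'(x)=\sum_{k=1}^{n_0}\tau(k/n_0)\gamma_k\cos kx,\qquad T''(x)=\frac q{n_0}\sum_{n_0/q<k\le n_0}\Big(1-\frac PR1_E(k)\Big)\frac{\sin kx}{\sin kx_0},$$
and $T=T'+T''$. The terms with $n_0<k\le n$ are zero.

We have $\sum_k\gamma_ke(k(\xi/P-h/N))=u_h(\xi)$. So the polynomial $\sum\gamma_ke^{ikx}$ is bounded by $1$ at all points $2\pi j/n_0$, and (13) gives $\|T'\|\ll1$.

By Lemma 1(i), the sequence $1-(P/R)1_E(k)$ is a combination of the $e(k\xi/P)$ with coefficients of modulus at most $P^{-0.3}$. Its exponential sums over intervals are therefore $O(P^{-0.3}(n_0+PL))$. Summation by parts gives $\|T''\|\ll q^2P^{-0.3}$.

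Thus $\|T\|\ll1$. By Lemma 4(iii), $|d_k|\ll n^{-1/2}e^{5L/q}$. After division by an absolute constant, $T$ satisfies the two upper bounds of the theorem.

**2. The values of $m$.** Suppose that $\alpha=m/n$ satisfies
$$|\alpha-a/b|\ge2^{-\sqrt J}b^{-3}\qquad(a\in\mathbb Z,\ 1\le b\le2^{J/4}).\tag{14}$$
This holds for all but $O(n2^{-\sqrt J})$ values of $m$, and it holds for $m=[n(\sqrt5-1)/2]$.

Assume that $|K|=m$ and $\|T_K\|\le c_2M$, where $c_2$ is a small absolute constant. We shall reach a contradiction.

The functions $T'_K$ and $T''_K$ are the even and odd parts of $T_K$, so each has norm at most $c_2M$. Evaluating $T''_K$ at $x_0$ gives
$$|K\cap E|/|E|=\alpha+O(M/q).\tag{15}$$

**3. Approximation by an array.** Put $f(k)=\tau^2(k/n_0)1_K(k)$. Let $f_\lambda$ be its restriction to the residue class $\lambda$, regarded as a function on $\mathbb Z_N$. Since $\sum f(k)\gamma_ke^{ikx}=2\Phi*T'_K$, for small $c_2$ we have
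$$w_h:=\sum_{\lambda\in\Lambda}\widehat{f_\lambda g_\lambda}(h)\chi_\lambda\in M\mathcal B\qquad(h\in\mathbb Z_N).$$

For good $\lambda$, apply Lemma 3 to $f_\lambda$ and $g_\lambda/\|g_\lambda\|_2$, with $\beta=1/\|g_\lambda\|_2$ and $\omega(k)=\tau^2(k/n_0)$. The condition on $\omega$ follows from (13). By Lemma 2, the corresponding numbers $\varepsilon_\lambda$ satisfy
$$\sum\|g_\lambda\|_2^2\,\varepsilon_\lambda^2\le NM^2L^{-1/10}.$$
For the other $\lambda$ put $f^*_\lambda=0$. Round the real and imaginary parts of all coefficients towards zero to obtain an array. By the Cauchy–Schwarz inequality and Lemma 4(i),
$$\sum_h\|w_h-v_h\|_2^2=\sum_\lambda\|(f_\lambda-f^*_\lambda)g_\lambda\|_2^2\ll NL^{-1/22}=o(Nq^{-10}).$$
Lemmas 5 and 4(ii) now give
$$\mathbf E_\pi\mathcal H(\pi)\ll M,\qquad\mathbf E_\Lambda\int\min(|f_\lambda-f_\lambda^*|,1)^2\le2/q .$$

Let $\alpha_\lambda$ be the density of $K$ in the residue class $\lambda$ of $\{1,\dots,n_0\}$. By (15), Lemma 1(ii), and the inequalities of Markov and Chebyshev, there is $\pi=(x,y)\in\Pi$ such that
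$$\mathcal H(\pi)\ll M,\qquad\sum_{|t|\le q}\int\min(|f_{x+ty}-f^*_{x+ty}|,1)^2\ll1,\tag{16}$$
$$\frac1{n_2}\sum_{0\le t<n_2}\alpha_{x+ty}=\alpha+O(q^{-1/4}).\tag{17}$$

**4. Passage to $\mathbb Z^2$.** Regard $x,y$ as integers in $[0,P)$, and put
$$k=k(j,t)=x+ty+Pj,\qquad F(j,t)=1_K(k).$$
For $|t|\le q$ we have $k/n_0=j/N+O(q/N)$ and
$$k_t\,f^*_{x+ty}(k)=\sum_h\int_0^1a_{\pi,h}(\theta)\,e(kh/N-t\theta)\,d\theta .$$
The part of the right side where $|a_{\pi,h}|\ge1$ is, as a function of $(j,t)$, the transform of a measure of norm at most $\mathcal H(\pi)$. For the other part, the sum of the squared moduli over $1\le j\le N$, $|t|\le q$ is at most $N\mathcal H(\pi)$.

We now divide by $k_t\tau^2(k/n_0)$. For $|t|\le q$, the factor $1/k_t$ agrees with a function of $t/q$ of bounded $A$-norm. On $[1/3,2/3]$ the function $\tau^{-2}$ is a constant not exceeding $4$. On $[2^{-J},1-2^{-J}]$ it equals $4(\tau_0+1/J)^{-2}$, which has $A$-norm $O(J^3)$. Consider the rectangles
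$$\Omega=[0.4N,0.6N]\times[-q,q],\qquad\Omega'=[2^{1-J}N,(1-2^{1-J})N]\times[-q,q].$$
By (16), we obtain measures $\mu,\mu'$ with $\|\mu\|\le C_3M$ and $\|\mu'\|\le J^4$ such that
$$\sum_\Omega|F-\hat\mu|^2\le J^9N,\qquad\sum_{\Omega'}|F-\hat\mu'|^2\le J^9N .$$
At the points where $|f-f^*|>1$ we have used the trivial bound $1+J^4$ for both differences. The constant $C_3$ does not depend on $c_1$.

Let $p=(p_1,0)$, where $p_1$ runs over the multiples of $n_1$ in $[2^{2-J}N,(1-2^{2-J})N]$. We have $W_p\le1/(n_1n_2)$, and the mass of $W_p$ outside $\Omega'$ is at most $\exp(-q^{1/20})$. So $\|F-\hat\mu'\|_{L^2(W_p)}\le q^{-1/3}$, and Lemma 6(i) applies at every such $p$.

There are $O(q^{0.1})$ of these points, so the values $\bar F(p)$ differ from one another by $o(2^{-J})$. By (17), their average is $\alpha+O(2^{-J})$. Hence $\bar F(p)=\alpha+O(2^{-J})$ for each of them.

Take the point $p$ nearest to $(N/2,0)$. In the same way, $\|F-\hat\mu\|_{L^2(W_p)}\le q^{-1/3}$. By (14), the hypothesis of Lemma 6(ii) holds. Therefore
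$$c_0\log J\le\|\mu\|\le C_3c_1\log J,$$
which is false for $c_1<c_0/C_3$. Theorem 1 is proved. ∎

## §7. Proof of Theorem 2

Choose a rapidly increasing sequence $N_j$, and put $\nu_1=1$, $\nu_{j+1}=\nu_j(N_j+1)$. We may require that
$$\nu_j\le\log N_j,\qquad2^{-j}c\log\log\log N_j\ge2j+2\sum_{i<j}N_i ,$$
where $c$ is the constant of Theorem 1. Let $T_j$ and $m_j$ be a polynomial and a number given by that theorem for $n=N_j$. Put
$$f(x)=\sum_j2^{-j}T_j(\nu_jx).$$
This function is continuous. The frequencies of its $j$th block are multiples of $\nu_j$ smaller than $\nu_{j+1}$, so the blocks have disjoint spectra.

Let $\Psi(k)=k^{-1/2}\exp((\log k)^{1-c/2})$. The coefficients of the $j$th block are $O(\Psi(\nu_jN_j))$. Since $\Psi$ is eventually decreasing, $d_k=O(\Psi(k))$.

Every rearrangement has a partial sum $S$ containing exactly $m_j$ of the terms with frequencies $\nu_j,2\nu_j,\dots,N_j\nu_j$. Subtract from $S$ the mean of its translates by multiples of $2\pi/\nu_{j+1}$. This removes the terms of the later blocks, keeps all the others, and at most doubles the norm. The earlier blocks contribute at most $2\sum_{i<j}N_i$. By Theorem 1,
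$$2\|S\|\ge2^{-j}c\log\log\log N_j-2\sum_{i<j}N_i\ge2j .$$
Since $j$ is arbitrary, Theorem 2 follows. ∎
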